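\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[Global dimension and 2-term silting complexes]{A short proof of the global dimension bounds for 2-term silting complexes}
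\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan and Zhou proved that the endomorphism algebra of a 2-term silting complex over an algebra $A$ has global dimension at most $3$ if $\gld A\leq 1$ and at most $7$ if $\gld A\leq 2$, and that it can have infinite global dimension for every larger value of $\gld A$. We give a short, self-contained proof. The bound $7$ is read off from two long exact sequences.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$, and let $\md A$ be its category of finite dimensional right modules. A complex $\p=(P^{-1}\to P^0)$ in $K^b(\proj A)$ is \emph{2-term silting} if $\Hom(\p,\p[1])=0$ and the smallest thick subcategory containing $\p$ is $K^b(\proj A)$. Silting complexes go back to \cite{kv}. The basic examples are the projective resolutions of classical tilting modules, and for these the global dimension of the endomorphism algebra exceeds that of $A$ by at most one \cite[III.3.4]{ha}. Buan and Zhou \cite{bz} found what happens in general.

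\begin{theorem}\label{Main1}
Let $\p$ be a 2-term silting complex over $A$, with endomorphism algebra $B$.
\begin{itemize}
\item[(a)] If $\gld A\leq 1$, then $\gld B\leq 3$.
\item[(b)] If $\gld A\leq 2$, then $\gld B\leq 7$.
\end{itemize}
For every $n>2$, one can choose $A$ and $\p$ with $\gld A=n$ and $\gld B=\infty$.
\end{theorem}

In \cite{bz}, part (a) is deduced from the theorem of \cite{bz2} that such a $B$ is a shod algebra, together with a bound from \cite{hrs}. Part (b) is proved by identifying $\md B$ with the heart of a $t$-structure and following syzygies inductively through iterated extensions of subcategories. We know of no other proof of (b). The last assertion is checked there for $n=3$, and larger $n$ are left to the reader.

The proof given here needs neither the heart, nor shod algebras, nor the induction on syzygies. We lift a projective presentation of a $B$-module $X$ to a triangle $\bK\to\p_1\to\p_0\to\bK[1]$. The long exact sequence of this triangle resolves $X$ by modules of projective dimension at most $1$ and the single further module $\Hom(\p,\bK)$. A subcomplex of $\bK$ is the cone of another map in $\add\p$, and its long exact sequence shows that $\Hom(\p,\bK)$ has projective dimension at most $5$. Thus $\pd X\leq 5+2$. For hereditary $A$, one map in the first sequence splits, which gives (a).

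We also give a short proof of the other theorem of \cite{bz}, by reducing it to classical tilting theory.

\begin{theorem}\label{Main2}
If $\pd H^0(\p)\leq 1$, then $\gld B\leq 2\gld A+2$.
\end{theorem}

Several ingredients have earlier sources. The subcomplex just mentioned is an explicit form of truncation for the $t$-structure of \cite{hkm,hrs}. The idea of using this truncation to produce modules of projective dimension at most one is in \cite[Lemmas 4.1 and 4.3]{bz}; what is new is that two exact sequences then finish the proof. Our examples are adapted from \cite[Section 5.3]{bz}: we identify two vertices, and attach the tail so that one computation covers all $n$. Examples of infinite global dimension for the related algebra $\End_A(H^0(\p))$ are given in \cite{su}. The sharpness of the bounds $7$ and $2\gld A+2$ is shown in \cite[Section 5]{bz}, and we do not repeat this.

Section 1 fixes notation, and Section 2 constructs the subcomplex. Theorem \ref{Main2} is proved in Section 3. The bounds in Theorem \ref{Main1} are proved in Section 4, and the examples are in Section 5. These two sections do not depend on Section 3.

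\section{Background and notation}

We may assume throughout that $d=\gld A$ is finite, so that $\D=D^b(\md A)$ is equivalent to $K^b(\proj A)$. Fix a 2-term silting complex $\p$, and put
\[
B=\End_\D(\p),\qquad T=H^0(\p),\qquad F^i=\Hom_\D(\p,-[i])\colon\D\to\md B,\qquad F=F^0.
\]
The functor $F$ restricts to an equivalence $\add\p\to\proj B$, and $F^i$ vanishes on $\add\p$ for $i\neq-1,0$. For an $A$-module $M$, let $tM$ be the sum of the images of all maps $T\to M$.

Morphisms from $\p$ in $\D$ are chain maps modulo homotopy. Writing these out gives two natural isomorphisms:
\begin{align}
F(\bY)&\cong\Hom_A(T,H^0\bY) &&\text{if $H^{<0}\bY=0$,}\label{F0}\\
F^1(\bY)&\cong\coker\bigl(\Hom_A(P^0,H^0\bY)\to\Hom_A(P^{-1},H^0\bY)\bigr) &&\text{if $H^{>0}\bY=0$.}\label{F1}
\end{align}
In the second case, also $F^i(\bY)=0$ for $i\geq2$.

We will use that an exact sequence $0\to M_r\to\cdots\to M_0\to M\to0$ of modules gives
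\begin{equation}\label{count}
\pd M\leq\max_j\,(\pd M_j+j).
\end{equation}

The next lemma is standard, compare \cite[Proposition 2.23]{ai}. We include its proof.

\begin{lemma}\label{lem:std}
Let $\bU\in\D$ satisfy $F^i(\bU)=0$ for all $i>0$.
\begin{itemize}
\item[(a)] If $\Hom_\D(\bU,\p[i])=0$ for all $i\geq1$, then $\bU\in\add\p$.
\item[(b)] If $\Hom_\D(\bU,\p[i])=0$ for all $i\geq2$, then there is a triangle $\p'\to\p''\to\bU\to\p'[1]$ with $\p',\p''\in\add\p$.
\end{itemize}
\end{lemma}

\begin{proof}
Starting from $\bU_0=\bU$, choose triangles $\bU_{j+1}\to\p_j\to\bU_j\to\bU_{j+1}[1]$ with $\p_j\in\add\p$ and $F(\p_j)\to F(\bU_j)$ surjective. Then $F^i(\bU_j)=0$ for all $j$ and all $i>0$.

In case (a), these triangles give injections
\[
\Hom_\D(\bU,\bU_1[1])\hookrightarrow\Hom_\D(\bU,\bU_2[2])\hookrightarrow\cdots.
\]
The terms eventually vanish, since $\bU$ is built from finitely many shifts of $\p$ by extensions and summands. So the first triangle splits, and $\bU$ is a summand of $\p_0$. In case (b), the object $\bU_1$ satisfies the hypothesis of (a), so the first triangle is as required.
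\end{proof}

\section{Preliminaries}

The following lemma is the only way in which $\gld A$ enters the proof of Theorem \ref{Main1}(b).

\begin{lemma}\label{lem:trunc}
Let $\bK\in\D$ satisfy $\Hom_\D(\bK,\p[i])=0$ for all $i>0$. Then $\bK$ has a subcomplex $\bU$ such that
\begin{itemize}
\item[(a)] $F^i(\bU)\cong F^i(\bK)$ for $i\leq0$;
\item[(b)] $F^i(\bU)=0$ for $i>0$;
\item[(c)] $\Hom_\D(\bU,\p[i])=0$ for $i\geq\max\{d,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U^i=K^i$ for $i<0$ and $U^i=0$ for $i>0$, and let $U^0$ be the module of those $0$-cycles of $\bK$ whose class lies in $tH^0\bK$.

(a) A chain map $\p\to\bK$ induces a map $T\to H^0\bK$, so it takes values in $\bU$. All other chain maps and homotopies that compute $F^i(\bK)$ for $i\leq0$ involve only the terms of $\bK$ in negative degrees.

(b) Only $i=1$ needs an argument. By \eqref{F1}, we must show that every map $P^{-1}\to H^0\bU$ factors through the differential of $\p$. The module $T$ has this property, by \eqref{F1} and $F^1(\p)=0$. As $P^{-1}$ is projective, the property passes to quotients of sums of copies of $T$, and $H^0\bU=tH^0\bK$ is such a quotient.

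(c) Consider the exact sequence
\[
\Hom_\D(\bK,\p[i])\to\Hom_\D(\bU,\p[i])\to\Hom_\D(\bK/\bU,\p[i+1]).
\]
The first term is zero for $i\geq1$. The complex $\bK/\bU$ lies in degrees $\geq0$, so it has a projective resolution in degrees $\geq-d$. Since $\p[i+1]$ lies in degrees $\leq-i-1$, the last term is zero for $i\geq d$.
\end{proof}

We also record the shape of $\p$ when $T$ has small projective dimension.

\begin{lemma}\label{lem:split}
If $\pd T\leq1$, then $Q=H^{-1}(\p)$ is projective, $\p\cong T\oplus Q[1]$ in $\D$, and $\Hom_A(Q,T)=0=\Ext^1_A(T,T)$.
\end{lemma}

\begin{proof}
The image of $P^{-1}\to P^0$ is projective, so $Q$ is a summand of $P^{-1}$ and $\p$ decomposes as stated. Both groups are then summands of $\Hom_\D(\p,\p[1])=0$.
\end{proof}

\section{The partial tilting case}

In this section $\pd T\leq1$, and $Q$ is as in Lemma \ref{lem:split}. We use two classical results.
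\begin{itemize}
\item[-] Let $M$ be a tilting module over a finite dimensional algebra $\Lambda$, meaning that $\pd M\leq1$, that $\Ext^1_\Lambda(M,M)=0$, and that there is an exact sequence $0\to\Lambda\to M'\to M''\to0$ with $M',M''\in\add M$. Then $\gld\End_\Lambda(M)\leq\gld\Lambda+1$ \cite[III.3.4]{ha}.
\item[-] A triangular matrix algebra with diagonal entries $\Lambda_1$ and $\Lambda_2$ has global dimension at most $\gld\Lambda_1+\gld\Lambda_2+1$ \cite[7.5.1]{mr}.
\end{itemize}
The argument for the next lemma is a familiar one about idempotent ideals, see \cite{apt}.

\begin{lemma}\label{lem:corners}
We have $\gld\End_A(T)\leq d+1$ and $\gld\End_A(Q)\leq d$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:std}(b) to $A[1]$ and take cohomology. This gives an exact sequence
\[
Q'\to A\to T'\to T''\to0
\]
with $Q'\in\add Q$ and $T',T''\in\add T$. Let $J$ be the image of $Q'$. The sequence $0\to A/J\to T'\to T''\to0$ shows that $\pd A/J\leq1$ and $\Hom_A(Q,A/J)=0$. So $J$ is projective, hence in $\add Q$, and it is the trace of $Q$ in $A$. Thus $J$ is an ideal, and the modules over $\bar A=A/J$ are the $A$-modules $M$ with $\Hom_A(Q,M)=0$. They include $T$.

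For such $M$ we have $\Hom_A(J,M)=0$, so $\Ext^i_A(\bar A,M)=0$ for $i>0$. Projective resolutions over $\bar A$ therefore compute $\Ext_A$, that is, $\Ext_{\bar A}=\Ext_A$ on $\bar A$-modules. It follows that $\gld\bar A\leq d$ and that $T$ is a tilting $\bar A$-module. This gives the first bound.

The functor $\Hom_A(Q,-)\colon\md A\to\md\End_A(Q)$ is exact and dense. It preserves projectives, because $\Hom_A(Q,A)=\Hom_A(Q,J)$ and $J\in\add Q$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Since $\Hom_\D(Q[1],T)=0$, the algebra $B$ is triangular with diagonal entries $\End_A(T)$ and $\End_A(Q)$. Hence $\gld B\leq(d+1)+d+1$.
\end{proof}

\section{The case of global dimension at most 2}

In this section $d\leq2$. Let $\KK$ be the class of all $\bK\in\D$ such that
\[
\Hom_\D(\bK,\p[i])=0\ \text{ for } i>0,\qquad F^i(\bK)=0\ \text{ for } i<-1.
\]
It contains $\add\p$, and it is closed under extensions and under $[-1]$.

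\begin{lemma}\label{lem:five}
If $\bK\in\KK$, then $\pd F^{-1}(\bK)\leq1$ and $\pd F(\bK)\leq5$. If $d\leq1$, both modules are projective.
\end{lemma}

\begin{proof}
Take $\bU$ as in Lemma \ref{lem:trunc}. By Lemma \ref{lem:std}(b), it is the cone of a map $\p'\to\p''$ in $\add\p$. As $F^i(\bU)\cong F^i(\bK)$ for $i\leq0$, the long exact sequence reads
\begin{equation}\label{seq1}
0\to F^{-1}(\p')\to F^{-1}(\p'')\to F^{-1}(\bK)\to F(\p')\to F(\p'')\to F(\bK)\to0.
\end{equation}
In the corresponding sequence for $\bK[-1]$, the third term is $F^{-2}(\bK)=0$ and the last is $F^{-1}(\bK)$. So $\pd F^{-1}(\bK)\leq1$ for every $\bK\in\KK$. This bound applies to each of the first three terms of \eqref{seq1}, and \eqref{count} gives $\pd F(\bK)\leq1+4$.

If $d\leq1$, then $\bU\in\add\p$ by Lemma \ref{lem:std}(a). So $F(\bK)$ is projective, and likewise $F(\bK[-1])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}(a) and (b)]
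Let $X\in\md B$. Write $X=\coker F(f)$ for a map $f\colon\p_1\to\p_0$ in $\add\p$, and complete $f$ to a triangle $\bK\to\p_1\to\p_0\to\bK[1]$. Then $\bK\in\KK$, being an extension of $\p_1$ by $\p_0[-1]$, and we have an exact sequence
\begin{equation}\label{seq2}
0\to F^{-1}(\bK)\to F^{-1}(\p_1)\to F^{-1}(\p_0)\to F(\bK)\to F(\p_1)\to F(\p_0)\to X\to0.
\end{equation}

(b) By Lemma \ref{lem:five}, the six terms before $X$ have projective dimensions at most $1,1,1,5,0,0$. So \eqref{count} gives
\[
\pd X\leq\max\{1+5,\ 1+4,\ 1+3,\ 5+2,\ 0+1,\ 0\}=7.
\]

(a) Let $d\leq1$. Now $F^{-1}(\p_0)$ and $F(\bK)$ are projective. It suffices to show that the image of $F^{-1}(f)$ is a direct summand of $F^{-1}(\p_0)$, for then \eqref{seq2} yields the projective resolution
\[
0\to\coker F^{-1}(f)\to F(\bK)\to F(\p_1)\to F(\p_0)\to X\to0.
\]
Take $Q$ as in Lemma \ref{lem:split}. By \eqref{F0}, the map $F^{-1}(f)$ is $\Hom_A(T,g)$, where $g=H^{-1}(f)\colon Q_1\to Q_0$ is a map in $\add Q$. The image $I$ of $g$ is projective, so $Q_1\to I$ splits and the image of $F^{-1}(f)$ is $\Hom_A(T,I)$.

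Put $Z=I\cap tQ_0$. The sequence
\[
0\to Z\to I\oplus tQ_0\to I+tQ_0\to0
\]
splits, because the submodule $I+tQ_0$ of $Q_0$ is projective. As $Q$ is projective and $\Hom_A(Q,T)=0$, we have $\Hom_A(Q,tQ_0)=0$, and hence $\Hom_A(I,Z)=0$. A retraction onto $Z$ therefore vanishes on $I$, so $Z$ is a summand of $tQ_0$. Consequently $\Hom_A(T,I)=\Hom_A(T,Z)$ is a summand of the $B$-module $\Hom_A(T,tQ_0)=F^{-1}(\p_0)$.
\end{proof}

\section{Examples}

It remains to prove the last assertion of Theorem \ref{Main1}. Fix $n\geq3$, and let $A$ be given by the quiver
\[
\xymatrix@C=2.6pc{
y\ar@/^1.2pc/[r]^{b}\ar@/_1.2pc/[r]_{c} & x\ar[l]_{a}\ar[r]^{t_0} & 0\ar[r]^{t_1} & 1\ar[r]^{t_2} & \cdots\ar[r]^{t_n} & n
}
\]
with relations $ac$, $ba$, $abt_0$, and $t_it_{i+1}$ for $1\leq i<n$. Paths are composed from left to right. Write $P_v=e_vA$, and $S_v$ for its top. We have the following bases:
\[
\begin{array}{ll}
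P_0: & e_0,\ t_1,\\
P_x: & e_x,\ t_0,\ t_0t_1,\ a,\ ab,\\
P_y: & e_y,\ b,\ bt_0,\ bt_0t_1,\ c,\ ct_0,\ ct_0t_1,\ ca,\ cab.
\end{array}
\]
The kernel of $a\cdot\colon P_y\to aA$ is $bt_0A\oplus cA\cong P_0\oplus P_x$, so $\pd aA=1$. Moreover
\[
\rad P_x=t_0A\oplus aA\cong P_0\oplus aA,\qquad \rad P_y=cA\oplus bA\cong P_x\oplus P_x/aA.
\]
Hence $\pd S_x=2$ and $\pd S_y=3$. Since $\pd S_i=n-i$ for $0\leq i\leq n$, we get $\gld A=n$.

Put $S=S_x$ and $R=P_0\oplus P_y$. Let $\bC=(R\xrightarrow{(t_0,\,a)}P_x)$ be the minimal projective presentation of $S$, in degrees $-1$ and $0$. It is indecomposable, and $H^{-1}(\bC)\cong P_0\oplus P_x$. Define
\[
\p=\bC\oplus\bigoplus_{v\neq x}P_v[1].
\]
Then $H^0(\p)=S$ and $\Hom_A(P^{-1},S)=0$, so $\Hom_\D(\p,\p[1])=0$ by the formula \eqref{F1}, which holds for any 2-term complex of projectives. The thick subcategory generated by $\p$ contains $P_v$ for $v\neq x$, and then also $P_x$. So $\p$ is silting.

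\begin{proposition}
The $B$-module $F(S)$ has infinite projective dimension.
\end{proposition}

\begin{proof}
The triangle $H^{-1}(\bC)[1]\to\bC\to S\to H^{-1}(\bC)[2]$ gives an exact sequence
\begin{equation}\label{ex1}
0\to F(P_0[1])\oplus F(P_x[1])\to F(\bC)\to F(S)\to0.
\end{equation}
It does not split, since $F(\bC)$ is indecomposable while $F(P_0[1])$ and $F(S)$ are nonzero. So $F(S)$ is not projective.

By \eqref{F0}, we have $F(M)=\Hom_A(S,M)$ for each $A$-module $M$. The largest submodule lying in $\add S$ is zero for $P_0$, is spanned by $cab$ for $P_y$, and is spanned by $ab$ for $P_x$. Hence $F(P_x)\cong F(S)$, and $F(R)\to F(P_x)$ is zero because $a\cdot cab=0$. The triangle $R\to P_x\to\bC\to R[1]$ therefore gives an exact sequence
\begin{equation}\label{ex2}
0\to F(S)\to F(\bC)\to F(R[1])\to F(P_x[1])\to0.
\end{equation}
Splicing \eqref{ex1} and \eqref{ex2}, we obtain an exact sequence
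\[
0\to F(S)\to F(\bC)\to F(P_0[1])\oplus F(R[1])\to F(\bC)\to F(S)\to0
\]
whose three middle terms are projective. So the non-projective module $F(S)$ is its own third syzygy, and its projective dimension is infinite.
\end{proof}

Thus $\gld B=\infty$, and the proof of Theorem \ref{Main1} is complete.

\end{document}
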